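\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lapm}{\Delta_m}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\oB}{\overline B}

\title{A short proof of the classification for the $m$-Laplace equation
with a gradient term in the second critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<m<n$ and $0<q<m-1$, Wu, Yan and Zhu showed that a positive,
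locally bounded weak solution of
\[
 -\Lapm u=u^p|Du|^q\quad\text{in }\R^n,
 \qquad
 p=\frac{m-q}{n-m}\left(n+\frac{q}{m-1-q}\right)-1,
\]
is either a constant or an explicit radial function. We give a short
proof of this theorem under the same hypotheses. Blow-up sequences are
normalized by the $P$-function of the equation instead of the height of
the solution. Each limit then determines a Lipschitz function $d$ for
which $d^{-(n-m)/(m-1)}$ is $m$-superharmonic. The weak Harnack
inequality provides a sphere on which $d$ has no zero, and Hopf's
maximum principle identifies the limit. This compactness lemma replaces
the preliminary classification of bounded profiles, the first-contact
argument, and the theory of isolated singularities.

\medskip
\noindent\textbf{Keywords:} $m$-Laplace equation, gradient term,
classification, $P$-function

\noindent\textbf{2020 Mathematics Subject Classification:}
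Primary 35B53; Secondary 35J92, 35B33, 35B50.
\end{abstract}

\section{Introduction}

The use of a differential identity to classify the solutions of a
critical equation goes back to Obata's work of 1971 on conformal metrics
of constant scalar curvature \cite{Obata}. The Euclidean form of his
problem is the Yamabe equation
\[
 -\Delta u=u^{\frac{n+2}{n-2}}\qquad\text{in }\R^n,\quad n\geqslant3.
\]
Its positive solutions were determined by moving planes. Gidas, Ni and
Nirenberg \cite{GNN} did this under a decay condition, which Caffarelli,
Gidas and Spruck \cite{CGS} removed. A shorter argument is due to Chen
and Li \cite{CL}.

For the critical $m$-Laplace equation
\begin{equation}\label{pure}
 -\Lapm u=u^{\frac{nm}{n-m}-1}\qquad\text{in }\R^n,\quad 1<m<n,
\end{equation}
where $\Lapm u=\Div(|Du|^{m-2}Du)$, there is no Kelvin transform unless
$m=2$. Solutions of finite energy were classified by Damascelli,
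Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{V16} and
Sciunzi \cite{Sciunzi}. Without an energy bound, Catino, Monticelli and
Roncoroni \cite{CMR}, Ou \cite{Ou} and V\'etois \cite{V24} treated
restricted ranges of $n$ and $m$. Zhang \cite{Zhang} settled the whole
range in 2026. He first classifies the solutions that attain their
supremum, and then obtains a Harnack inequality of Schoen type from a
first-contact argument.

This paper concerns the equation with a gradient term
\begin{equation}\label{equation}
 -\Lapm u=u^p|Du|^q\qquad\text{in }\R^n.
\end{equation}
For $m=2$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGHV}
found the threshold in the $(p,q)$-plane for the existence of
nonconstant positive radial solutions. It is known as the second
critical curve. Dou, Shi, Wu and Zhu \cite{DSWZ} classified the
solutions on this curve in low dimensions, for a restricted range of
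$q$. For general $m$, Wu, Yan and Zhu proved a Liouville theorem below
the curve \cite{WYZ1} and the complete classification on it \cite{WYZ}.
Our purpose is to give a simpler proof of the last result.

As in \cite{WYZ}, we call $u$ a positive, locally bounded weak solution
of \eqref{equation} if
$u\in W^{1,m}_{\mathrm{loc}}(\R^n)\cap L^\infty_{\mathrm{loc}}(\R^n)$,
$u>0$ almost everywhere, and
\[
 \int|Du|^{m-2}Du\cdot D\varphi\,dx=\int u^p|Du|^q\varphi\,dx
 \qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\]

\begin{theorem}[Wu--Yan--Zhu \cite{WYZ}]\label{main}
Let $n\geqslant2$, $1<m<n$, $0<q<m-1$ and
$p=\frac{m-q}{n-m}\bigl(n+\frac{q}{m-1-q}\bigr)-1$, and let $u$ be a
positive, locally bounded weak solution of \eqref{equation}. After
modification on a null set, $u$ is positive, belongs to
$C^{1,\eta}_{\mathrm{loc}}$ for some $\eta>0$, and is smooth on
$\{Du\ne0\}$. If $u$ is not constant, there are $x_0\in\R^n$ and
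$\lambda>0$ such that
\begin{equation}\label{family}
 u(x)=\left[
 \frac{C_{n,m,q}\lambda}{1+(\lambda|x-x_0|)^{(m-q)/(m-1-q)}}
 \right]^{\frac{(n-m)(m-1-q)}{(m-1)(m-q)}},
\end{equation}
with
\[
 C_{n,m,q}=\left[\left(n+\frac{q}{m-1-q}\right)
 \left(\frac{n-m}{m-1}\right)^{m-1-q}\right]^{1/(m-q)}.
\]
\end{theorem}

The only earlier proof known to us is the one in \cite{WYZ}, which
follows Zhang's scheme. Its first half classifies the solutions that
attain their supremum. This takes a logarithmic gradient estimate, a
multiplier defined by an ordinary differential equation, and a tangent
analysis at critical points. Its second half is the first-contact
argument, which takes the Kichenassamy--V\'eron expansion at an isolated
pole, a local mass estimate, and a further blow-up near the contact
point. First contact is also used in the later extensions of Zhang's
theorem to anisotropic operators, by Le \cite{Le}, and to manifolds of
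nonnegative Ricci curvature, by He, Sun and Wang \cite{HSW}.

None of these steps occurs below. We rely only on interior regularity,
Hopf's strong maximum principle, and the basic properties of
supersolutions recalled in Section \ref{sec:local}. No result of the
papers mentioned so far is assumed.

\medskip
\noindent\textbf{Scaling and notation:} We fix
\[
 \begin{gathered}
 \tau=m-1-q,\qquad s=\tau+1,\qquad \gamma=\frac s\tau=1+\frac1\tau,\\
 \kappa=\frac{n-m}{m-1},\qquad b=\frac\kappa\gamma,\qquad
 k=\frac{m-1}{\tau},\qquad N=n+\frac q\tau.
 \end{gathered}
\]
Then $1/s+1/\gamma=1$, and
\begin{equation}\label{identities}
 \begin{gathered}
 N=n-1+k=(m-1)(\kappa+\gamma),\qquad \frac N\gamma=(m-1)(b+1),\\
 bp+(b+1)q=\frac N\gamma+1.
 \end{gathered}
\end{equation}
The last identity is the hypothesis on $p$. It says that
\eqref{equation} is invariant under $u\mapsto\lambda^bu(\lambda\,\cdot)$.
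We abbreviate $B_r(0)$ to $B_r$. For a $C^1$ function $v$, we put
$\calR(v)=\{Dv\ne0\}$ and let $\calS(v)$ be the closure of $\calR(v)$ in
the domain of $v$. Thus $y\notin\calS(v)$ exactly when $v$ is constant
near $y$.

\medskip
\noindent\textbf{The structure of the proof:} The function $v=u^{-1/b}$
satisfies
\[
 \Lapm v=NP|Dv|^q,\qquad P=\frac{|Dv|^s/\gamma+c}{v},
\]
with a constant $c>0$, and the theorem amounts to the constancy of $P$.
Section \ref{sec:scalar} shows that $P$ is a subsolution of a linear
equation on $\calR(v)$, and that its maximum over a ball is attained on
the boundary.

The main step is Lemma \ref{compactness}. Consider solutions normalized
so that the maximum of $P$ on each ball $B_R$ tends to $1$. Their limit
satisfies $P\leqslant1$, and we would like to apply Hopf's principle at
a point where $P=1$. The obstacle is the set $\{v=c\}$. It consists of
critical points if $c>0$, and of poles of $u$ if $c$ has degenerated to
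$0$. In both cases, however, $P\leqslant1$ implies that
$d=(\gamma(v-c))^{1/\gamma}$ is Lipschitz and that $d^{-\kappa}$ is
$m$-superharmonic. Hence $d^{1-n}$ is locally integrable, and so some
sphere misses $\{v=c\}$. The point we need lies on that sphere. One
application of the lemma shows that $P$ is bounded, and a second shows
that $v\to\infty$ at infinity. A logarithmic barrier then ends the
proof.

Several ingredients are borrowed. The function $P$, its differential
identity with the equality case, and Lemma \ref{growth} come from
\cite{WYZ}, which builds on \cite{DSWZ,Zhang}; for $q=0$ see also
\cite{Ou}. Proposition \ref{weakMP} is a weak form of a maximum
principle in \cite{WYZ}. We reprove all of these. Reading a bound on a
$P$-function as a Lipschitz bound is familiar from Modica's estimate
\cite{Modica,CGaS}, and the Lipschitz bound for $d$ appears in
\cite{WYZ,HSW}. Increasing functions of $v$ serve as barriers for $P$
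in both of those papers. The point selection in Section
\ref{sec:harnack} is the usual one of blow-up analysis; compare
\cite{PQS}. To our knowledge, the new points are the selection by $P$
and the use of the superharmonicity of $d^{-\kappa}$ in Lemma
\ref{compactness}.

\section{Local estimates and the transformed equation}\label{sec:local}

\subsection{Interior regularity and supersolutions}

The following estimate is due to Tolksdorf \cite{Tolksdorf}; see also
DiBenedetto \cite{DiB}.

\begin{proposition}\label{regularity}
There is $\eta=\eta(n,m)>0$ with the following property. If
$w\in W^{1,m}(B_{2R})$ is a weak solution of $\Lapm w=f$, with
$|w|\leqslant M$ and $|f|\leqslant M(1+|Dw|^{m-1})$, then
$\|w\|_{C^{1,\eta}(B_R)}\leqslant C(n,m,M,R)$.
\end{proposition}

Near a point where a positive solution has nonzero gradient, each
equation in this paper is uniformly elliptic and depends smoothly on the
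solution and its gradient. The solution is then smooth near that point,
by difference quotients and Schauder theory \cite{GT}.

By a supersolution we mean a locally bounded
$w\in W^{1,m}_{\mathrm{loc}}$ with $-\Lapm w\geqslant0$ weakly. This is
a local property. Part (a) below is Trudinger's weak Harnack inequality
\cite{Trudinger}. For (b) and (c), see \cite[Chapter 3]{HKM}.

\begin{proposition}\label{super}
Let $w$ be a supersolution in an open set $\Omega$.
\begin{itemize}
\item[\rm(a)] If $w\geqslant0$, $B_{4R}\subset\Omega$ and
$0<\sigma<n/\kappa$, then
\[
 \int_{B_R}w^\sigma\,dx\leqslant
 C(n,m,\sigma)R^n\Bigl(\operatorname*{ess\,inf}_{B_R}w\Bigr)^\sigma.
\]
\item[\rm(b)] For every $t\in\R$, $\min\{w,t\}$ is a supersolution.
\item[\rm(c)] Let $w$ be continuous, let $G\Subset\Omega$ be open, and
let $h\in C(\overline G)$ be $m$-harmonic in $G$. If $h\leqslant w$ on
$\partial G$, then $h\leqslant w$ in $G$.
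\end{itemize}
\end{proposition}

We also record an elementary fact.

\begin{lemma}\label{lipschitz}
Let $g$ be $C^1$ in a ball, with $|Dg|^s\leqslant\gamma\mu|g|$ for some
$\mu>0$. Then $(\gamma|g|)^{1/\gamma}$ is Lipschitz there with constant
$\mu^{1/s}$.
\end{lemma}

\begin{proof}
This function is continuous and nonnegative. Where it is positive, its
gradient has length $(\gamma|g|)^{-1/s}|Dg|\leqslant\mu^{1/s}$.
Integrate along a segment, starting from the endpoint with the larger
value and stopping at the first zero if there is one.
\end{proof}

\subsection{The transformation and its scaling}\label{sec:transform}

Let $u$ be as in Theorem \ref{main}. Since $p>0$ and $q<m-1$,
Proposition \ref{regularity} gives $u\in C^{1,\eta}_{\mathrm{loc}}$.
Proposition \ref{super}(a) gives $u>0$ everywhere, and so $u$ is smooth
on $\calR(u)$. This is the regularity part of the theorem.

Put $V=u^{-1/b}$. By \eqref{identities},
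$|Du|^{m-2}Du=-b^{m-1}V^{-N/\gamma}|DV|^{m-2}DV$. The product rule holds
in the weak sense for a $C^1$ factor, so
\[
 -\Lapm u=b^{m-1}V^{-N/\gamma}
 \Bigl(\Lapm V-\frac N\gamma\frac{|DV|^m}{V}\Bigr),
 \qquad
 u^p|Du|^q=b^qV^{-N/\gamma-1}|DV|^q.
\]
Hence $V$ solves
\begin{equation}\label{veq}
 \Lapm v=NP|Dv|^q,\qquad P=P[v]:=\frac{|Dv|^s/\gamma+c}{v},
\end{equation}
with $c=c_*:=1/(Nb^\tau)$.

From now on, a \emph{solution with parameter $c\geqslant0$} is a
positive $C^1$ weak solution of \eqref{veq}. Its function $P$ is
continuous and satisfies $P\geqslant c/v$. If $v$ is such a solution and
$\Lambda,r>0$, then
\begin{equation}\label{scaling}
 w(y)=\Lambda^{-1/\tau}r^{-\gamma}v(x_0+ry)
\end{equation}
is a solution with parameter $(\Lambda r)^{-\gamma}c$, and
$P[w](y)=\Lambda^{-1}P[v](x_0+ry)$.

For $\mu>0$, the radial function
$\psi_\mu(x)=\mu^{1/\tau}|x|^\gamma/\gamma$ has
$|D\psi_\mu|=(\mu|x|)^{1/\tau}$. Therefore
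\begin{equation}\label{radial}
 |D\psi_\mu|^s=\gamma\mu\psi_\mu,\qquad
 \Lapm\psi_\mu=(n-1+k)\mu^k|x|^{k-1}=N\mu|D\psi_\mu|^q.
\end{equation}
In particular, for $c>0$ the function $c/\mu+\psi_\mu(x-x_0)$ is a
solution with $P\equiv\mu$.

\section{The scalar identity and a maximum principle}\label{sec:scalar}

\subsection{The identity and its equality case}

Let $v$ be a solution with parameter $c\geqslant0$. On $\calR(v)$ we use
the notation
\[
 z=|Dv|,\qquad \nu=\frac{Dv}{z},\qquad D'z=Dz-(\nu\cdot Dz)\nu,
\]
\[
 X=z^{\tau-1}Dv,\qquad E_{ij}=\partial_jX_i-P\delta_{ij},
\]
and the linear operators
$\A\varphi=\Delta\varphi+(m-2)\sum_{i,j}\nu_i\nu_j\varphi_{ij}$ and
\[
 \LL\varphi=\A\varphi
 -\left[\bigl(\tau N-2(m-1)\bigr)\frac zv
 +(1-\tau)\frac{NP}{z^\tau}\right]\nu\cdot D\varphi
 -(2-q)\frac{D'z}{z}\cdot D\varphi.
\]
The operator $\LL$ has smooth coefficients on $\calR(v)$ and no term of
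order zero. Its leading matrix has eigenvalues $1$ and $m-1$. At a given
point, components refer to an orthonormal basis with $e_1=\nu$, and the
indices $\alpha,\beta$ run from $2$ to $n$.

\begin{proposition}\label{identity}
On $\calR(v)$ we have
\begin{gather}
 \LL P=\frac{\tau z^{1-\tau}}{v}
 \Bigl(kE_{11}^2+\sum_{\alpha,\beta}E_{\alpha\beta}^2\Bigr)\geqslant0,
 \label{LP}\\
 \LL(v^b)=b\tau Nc\,v^{b-2}z^{1-\tau},\qquad
 \LL(\log v)=\frac{z^2}{v^2}\bigl(\tau Ncz^{-s}-(m-1)b\bigr).
 \label{barriers}
\end{gather}
If $P$ is constant on an open subset of $\calR(v)$, then $E=0$ there.
\end{proposition}

\begin{proof}
At the given point $z_i=v_{1i}$, and so
\begin{equation}\label{components}
 E_{11}=\tau z^{\tau-1}z_1-P,\qquad
 E_{1\alpha}=\tau E_{\alpha1}=\tau z^{\tau-1}z_\alpha,\qquad
 E_{\alpha\beta}=z^{\tau-1}v_{\alpha\beta}-P\delta_{\alpha\beta}.
\end{equation}
Equation \eqref{veq} reads $\A v=NPz^{1-\tau}$. This equation and the
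derivative of $vP=z^s/\gamma+c$ give, respectively,
\begin{equation}\label{firstorder}
 kE_{11}+\sum_\alpha E_{\alpha\alpha}=0,\qquad
 vP_i=zE_{1i}\quad(1\leqslant i\leqslant n).
\end{equation}

We have $z_{ij}=v_{1ij}+z^{-1}\sum_\alpha v_{\alpha i}v_{\alpha j}$ and
$\partial_1\nu=D'z/z$. Consequently
\[
 z\A z=z\A v_1+(m-1)|D'z|^2+\sum_{\alpha,\beta}v_{\alpha\beta}^2,
 \qquad
 z\,\partial_1(\A v)=z\A v_1+2(m-2)|D'z|^2.
\]
The chain rule gives
\[
 \A(z^s/\gamma)=\tau z^{\tau-1}
 \bigl[z\A z+\tau(m-1)z_1^2+\tau|D'z|^2\bigr].
\]
Eliminating $\A v_1$ and using $3-m+\tau=2-q$, we find
\begin{equation}\label{bochner}
 z^{\tau-1}\A(vP)=\tau z^{2\tau-2}
 \Bigl[z\,\partial_1(\A v)+\tau(m-1)z_1^2
 +\sum_{\alpha,\beta}v_{\alpha\beta}^2+(2-q)|D'z|^2\Bigr].
\end{equation}
Put $Q=kE_{11}^2+\sum_{\alpha,\beta}E_{\alpha\beta}^2$. By
\eqref{components} and \eqref{firstorder}, the terms of \eqref{bochner}
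are
\begin{align*}
 z^{\tau-1}\A(vP)&=vz^{\tau-1}\A P+2(m-1)z^\tau P_1+NP^2,\\
 \tau z^{2\tau-1}\partial_1(\A v)
 &=\tau Nz^\tau P_1+(1-\tau)NP\Bigl(P+\frac vzP_1\Bigr),\\
 \tau z^{2\tau-2}\Bigl[\tau(m-1)z_1^2
 +\sum_{\alpha,\beta}v_{\alpha\beta}^2\Bigr]
 &=\tau k(P+E_{11})^2
 +\tau\sum_{\alpha,\beta}(P\delta_{\alpha\beta}+E_{\alpha\beta})^2\\
 &=\tau NP^2+\tau Q,\\
 \tau z^{2\tau-2}|D'z|^2&=vz^{\tau-2}D'z\cdot DP.
\end{align*}
The multiples of $NP^2$ cancel. Dividing what remains by $vz^{\tau-1}$
gives \eqref{LP}.

Next, $Pz^{1-\tau}=(z^2/v)(1/\gamma+cz^{-s})$ and
$\tau N(1-1/\gamma)=N/\gamma=(m-1)(b+1)$. Hence
\[
 \LL v=\tau NPz^{1-\tau}-\bigl(\tau N-2(m-1)\bigr)\frac{z^2}{v}
 =\frac{z^2}{v}\bigl(\tau Ncz^{-s}+(m-1)(1-b)\bigr).
\]
Both formulas in \eqref{barriers} now follow from
$\LL f(v)=f'(v)\LL v+(m-1)z^2f''(v)$.

Finally, let $P$ be constant on an open set. Then $E_{\alpha\beta}=0$ by
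\eqref{LP}, $E_{1i}=0$ by \eqref{firstorder}, and $E_{\alpha1}=0$ by
\eqref{components}.
\end{proof}

\begin{corollary}\label{rigidity}
Let $v\in C^1(\R^n)$ be nonnegative. Suppose that in $\{v>0\}$ it is a
solution with parameter $c\geqslant0$ and $P\leqslant1$. If $P(y)=1$ at
a point $y$ with $v(y)>c$, then
$v(x)=c+|x-a|^\gamma/\gamma$ in $\R^n$ for some $a\in\R^n$.
\end{corollary}

\begin{proof}
Since $v\geqslant0$, we have $\calR(v)\subset\{v>0\}$. Also
$|Dv(y)|^s=\gamma(v(y)-c)>0$. Let $\Omega$ be the component of
$\calR(v)$ that contains $y$. By \eqref{LP} and Hopf's strong maximum
principle \cite[Theorem 3.5]{GT}, $P\equiv1$ in $\Omega$. Then $E=0$,
so $X=x-a$ in $\Omega$ for some $a$.

The function $|X|=|Dv|^\tau$ is continuous in $\R^n$, positive in
$\Omega$, and zero on $\partial\Omega$. Thus $a\notin\Omega$ and
$\partial\Omega\subset\{a\}$. As $\R^n\setminus\{a\}$ is connected, it
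equals $\Omega$. Now $P\equiv1$ gives
$v=c+|X|^\gamma/\gamma=c+|x-a|^\gamma/\gamma$.
\end{proof}

\subsection{Growth at critical points and the weak maximum principle}

The next lemma and its proof are taken from \cite[Section 3.2]{WYZ}. The
argument is the one that gives nondegeneracy in the obstacle problem
\cite{Caffarelli}.

\begin{lemma}\label{growth}
Let $v$ be a solution near $\oB_r(y)$, where $y\in\calS(v)$. If
$P\geqslant\Lambda>0$ in $B_r(y)$, then
\[
 \max_{\oB_r(y)}v\geqslant v(y)+\Lambda^{1/\tau}r^\gamma/\gamma.
\]
\end{lemma}

\begin{proof}
We may assume $Dv(y)\ne0$. The general case follows by using the balls
$B_{r-|y'-y|}(y')$ with $y'\in\calR(v)$ and $y'\to y$.

Let $0<\mu<\Lambda$ and $\psi=\psi_\mu(\,\cdot-y)$. The gradient of
$v-\psi$ at $y$ is not zero, so $y$ is not a maximum point. At any other
interior maximum point we would have $Dv=D\psi\ne0$ and
$D^2v\leqslant D^2\psi$. By \eqref{radial}, this would give
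\[
 N\Lambda|Dv|^q\leqslant\Lapm v\leqslant\Lapm\psi=N\mu|Dv|^q,
\]
which is false. So $v-\psi$ takes its maximum over $\oB_r(y)$ on the
boundary, and this maximum is at least $v(y)$. Let $\mu\uparrow\Lambda$.
\end{proof}

\begin{proposition}\label{weakMP}
Let $v$ be a solution with parameter $c>0$ near a closed ball $\oB$.
Then $\max_{\oB}P=\max_{\partial B}P$.
\end{proposition}

\begin{proof}
It is enough to prove the same statement for $F=P+\varepsilon v^b$, for
all $\varepsilon>0$ with $\varepsilon b\max_{\oB}v^{b+1}<c$. Among the
maximum points of $F$ in $\oB$, let $y$ be one farthest from the center.
Suppose that $y\in B$. Then $v$ is not constant near $y$, so
$y\in\calS(v)$. Moreover $Dv(y)=0$, because $\LL F>0$ on $\calR(v)$ by
Proposition \ref{identity}.

Write $t_0=v(y)$ and $\Lambda=P(y)=c/t_0$. The inequality
$F\leqslant F(y)$ says that
\[
 |Dv|^s/\gamma\leqslant h(v),\qquad\text{where }
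 h(t)=t\bigl(\Lambda+\varepsilon t_0^b-\varepsilon t^b\bigr)-c.
\]
Here $h(t_0)=0$ and $h'(t_0)=\Lambda-\varepsilon bt_0^b\in(0,\Lambda)$.
Fix $\mu$ with $h'(t_0)<\mu<\Lambda$. On a small ball $B_r(y)$ we then
have
\[
 |Dv|^s\leqslant\gamma\mu|v-t_0|,\qquad P\geqslant\frac{\mu+\Lambda}{2}.
\]
The first inequality and Lemma \ref{lipschitz} give
$v\leqslant t_0+\mu^{1/\tau}r^\gamma/\gamma$ in $B_r(y)$. In view of the
second, this contradicts Lemma \ref{growth}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The compactness lemma}

\begin{lemma}\label{compactness}
Let $v_j$ be solutions with parameters $c_j>0$, in domains that contain
any given ball for large $j$, and let $P_j=P[v_j]$. Assume that, for
some $K\geqslant1$,
\[
 0\in\calS(v_j),\qquad
 K^{-1}\leqslant\max_{\oB_1}v_j\leqslant K,\qquad
 \max_{\oB_R}P_j\longrightarrow1\quad\text{for every }R>0.
\]
Then a subsequence converges locally uniformly to
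$c+|x-a|^\gamma/\gamma$, for some $c\geqslant0$ and $a\in\R^n$.
\end{lemma}

\begin{proof}
\noindent\textit{Passage to the limit.}
On a fixed ball, $|Dv_j|^s\leqslant\gamma P_jv_j\leqslant2\gamma v_j$
for large $j$. Since $v_j(0)\leqslant K$, Lemma \ref{lipschitz} shows
that $v_j$ is locally uniformly bounded. The same is then true of $Dv_j$
and of $\Lapm v_j=NP_j|Dv_j|^q$. The numbers $c_j\leqslant P_j(0)v_j(0)$
are bounded as well. By Proposition \ref{regularity}, along a
subsequence, $c_j\to c\geqslant0$ and $v_j\to v$ in
$C^1_{\mathrm{loc}}(\R^n)$. The limit satisfies
\begin{equation}\label{limitbound}
 |Dv|^s/\gamma+c\leqslant v\qquad\text{in }\R^n.
\end{equation}
In the open set $\{v>0\}$ it is a solution with parameter $c$, and there
$P_j\to P=P[v]\leqslant1$ locally uniformly.

We claim that $v\not\equiv c$. If $c=0$, this follows from
$\max_{\oB_1}v\geqslant K^{-1}$. If $c>0$, we apply Lemma \ref{growth}
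to $v_j$, using $P_j\geqslant c_j/K$ in $B_1$. In the limit,
$\max_{\oB_1}v-v(0)\geqslant(c/K)^{1/\tau}/\gamma>0$.

\medskip
\noindent\textit{A superharmonic function.}
Set
\[
 d=\bigl(\gamma(v-c)\bigr)^{1/\gamma}.
\]
By \eqref{limitbound} and Lemma \ref{lipschitz}, $d$ is $1$-Lipschitz in
$\R^n$. In $\{d>0\}$ it is $C^1$, with $Dd=d^{1-\gamma}Dv$. Hence, in
this set,
\[
 |Dd|^s=\frac{|Dv|^s}{d^\gamma}\leqslant1,\qquad
 P=\frac{(v-c)|Dd|^s+c}{v}\geqslant|Dd|^s.
\]
Let $W=d^{-\kappa}$, with the value $+\infty$ where $d=0$. In $\{d>0\}$
we have $DW=-\kappa d^{-\kappa-\gamma}Dv$. Since
$(m-1)(\kappa+\gamma)=N$, it follows that, weakly in $\{d>0\}$,
\begin{align*}
 -\kappa^{1-m}\Lapm W
 &=\Div\bigl(d^{-N}|Dv|^{m-2}Dv\bigr)
 =d^{-N}\Bigl(\Lapm v-N\frac{|Dv|^m}{d^\gamma}\Bigr)\\
 &=Nd^{-N}|Dv|^q\bigl(P-|Dd|^s\bigr)\geqslant0.
\end{align*}
For $t>0$, the function $\min\{W,t\}$ is therefore a supersolution in
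$\{d>0\}$. It is constant in $\{d<t^{-1/\kappa}\}$. These two open sets
cover $\R^n$, so it is a supersolution in $\R^n$.

\medskip
\noindent\textit{A sphere without zeros.}
Choose $x_1$ with $d(x_1)>0$, and $R>|x_1|$. Apply Proposition
\ref{super}(a) to $\min\{W,t\}$ with $\sigma=(n-1)/\kappa$, and let
$t\to\infty$. By monotone convergence,
\[
 \int_{B_R}d^{1-n}\,dx\leqslant CR^nd(x_1)^{1-n}<\infty.
\]
So there is $\rho\in(0,R)$ with
$\int_{\partial B_\rho}d^{1-n}\,dS<\infty$. If $d$ vanished at a point
$\xi\in\partial B_\rho$, the Lipschitz bound would give
$d(x)^{1-n}\geqslant|x-\xi|^{1-n}$. The right-hand side is not
integrable over $\partial B_\rho$, which has dimension $n-1$. Thus $v>c$
on $\partial B_\rho$.

\medskip
\noindent\textit{Identification of the limit.}
Since $v>0$ on $\partial B_\rho$, we have $P_j\to P$ uniformly on this
sphere. Proposition \ref{weakMP}, applied to $v_j$, gives
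\[
 \max_{\partial B_\rho}P=\lim_{j\to\infty}\max_{\partial B_\rho}P_j
 =\lim_{j\to\infty}\max_{\oB_\rho}P_j=1.
\]
So $P=1$ at a point where $v>c$, and Corollary \ref{rigidity} applies.
\end{proof}

\subsection{A Harnack estimate for the scalar function}
\label{sec:harnack}

\begin{proposition}\label{harnack}
There is $C=C(n,m,q)$ with the following property. If $v$ is a solution
with parameter $c>0$ near $\oB_R$ and $0\in\calS(v)$, then
\begin{equation}\label{harnackeq}
 (R-|x|)^sP(x)\leqslant C\Bigl(\max_{\oB_R}v\Bigr)^\tau
 \qquad\text{for all }x\in\oB_R.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Take $v_j$ and $R_j$ for which \eqref{harnackeq} fails with
$C=j$, and let $x_j\in B_{R_j}$ maximize its left-hand side. Write
$\delta_j=R_j-|x_j|$ and $\Lambda_j=P[v_j](x_j)$. Then
\[
 \varepsilon_j:=\Lambda_j^{-1/\tau}\delta_j^{-\gamma}
 \max_{\oB_{R_j}}v_j\longrightarrow0.
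\]
We have $x_j\in\calS(v_j)$. For $x_j=0$ this is assumed. If $x_j\ne0$
and $v_j$ were constant near $x_j$, then $P[v_j]$ would be a positive
constant there, and moving toward the origin would increase the
left-hand side of \eqref{harnackeq}.

For $0<r\leqslant\delta_j$, let
\[
 \phi_j(r)=\Lambda_j^{-1/\tau}r^{-\gamma}\max_{\oB_r(x_j)}v_j.
\]
This function is continuous, tends to $\infty$ as $r\downarrow0$, and
satisfies $\phi_j(r)\leqslant\varepsilon_j(\delta_j/r)^\gamma$. For
large $j$ we can therefore choose $r_j\in(0,\delta_j)$ with
$\phi_j(r_j)=1/(2\gamma)$. Necessarily
$(r_j/\delta_j)^\gamma\leqslant2\gamma\varepsilon_j\to0$.

By \eqref{scaling}, the function
$w_j(y)=\Lambda_j^{-1/\tau}r_j^{-\gamma}v_j(x_j+r_jy)$ is a solution
with positive parameter in $B_{\delta_j/r_j}$. It satisfies
$0\in\calS(w_j)$ and $\max_{\oB_1}w_j=1/(2\gamma)$. Since
$R_j-|x_j+r_jy|\geqslant\delta_j-r_j|y|$, the choice of $x_j$ gives
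\[
 P[w_j](0)=1,\qquad
 P[w_j](y)\leqslant\Bigl(1-\frac{r_j}{\delta_j}|y|\Bigr)^{-s}.
\]
By Lemma \ref{compactness}, a subsequence of $w_j$ converges locally
uniformly to $c'+|y-a|^\gamma/\gamma$, with $c'\geqslant0$. The maximum
of this function on $\oB_1$ is at least $1/\gamma$. This contradicts
$\max_{\oB_1}w_j=1/(2\gamma)$.
\end{proof}

\subsection{Boundedness of \texorpdfstring{$P$}{P} and attainment of its
supremum}

\begin{proof}[Proof of Theorem \ref{main}]
The regularity assertions were proved in Section \ref{sec:transform}.
Let $u$ be nonconstant and $V=u^{-1/b}$. After a translation, we may
assume that $DV(0)\ne0$. In this proof, constants may depend on $u$.

\medskip
\noindent\textit{The function $P$ is bounded.}
Let $A=\min_{\partial B_1}u>0$. Compare $u$ with the $m$-harmonic
function $A(|x|^{-\kappa}-R^{-\kappa})$ in $B_R\setminus\oB_1$, and let
$R\to\infty$. This gives $u\geqslant A|x|^{-\kappa}$ for
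$|x|\geqslant1$, and hence the upper bound in
\begin{equation}\label{twosided}
 C^{-1}R^\gamma\leqslant\max_{\oB_R}V\leqslant CR^\gamma
 \qquad(R\geqslant1).
\end{equation}
The lower bound is \eqref{harnackeq} at $x=0$. Now insert the upper
bound into \eqref{harnackeq}, divide by $R^s=R^{\gamma\tau}$, and let
$R\to\infty$ with $x$ fixed. We obtain
\[
 \Lambda:=\sup_{\R^n}P[V]<\infty.
\]
Put $v=\Lambda^{-1/\tau}V$. This is a solution with parameter
$c=\Lambda^{-\gamma}c_*$, and $P=P[v]$ has supremum $1$. In particular,
$v\geqslant c$.

\medskip
\noindent\textit{The function $v$ tends to infinity.}
Suppose that $v(x_j)$ stays bounded along a sequence with
$r_j=|x_j|\to\infty$. Let $v_j(y)=r_j^{-\gamma}v(r_jy)$. For every
$R>0$,
\[
 \max_{\oB_R}P[v_j]=\max_{\oB_{Rr_j}}P\longrightarrow1.
\]
The other hypotheses of Lemma \ref{compactness} follow from
$Dv(0)\ne0$ and \eqref{twosided}. Since $v_j(0)\to0$, the limit given by
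the lemma is $|y|^\gamma/\gamma$. It equals $1/\gamma$ on the unit
sphere, whereas $v_j(x_j/r_j)\to0$. This contradiction shows that
$v(x)\to\infty$ as $|x|\to\infty$.

\medskip
\noindent\textit{The supremum of $P$ is attained.}
For $\varepsilon>0$, the function
$F_\varepsilon=P-\varepsilon\log(v/c)$ tends to $-\infty$ at infinity.
Let $y_\varepsilon$ be a point where it is maximal. For every $x$,
\[
 1\geqslant P(y_\varepsilon)\geqslant F_\varepsilon(y_\varepsilon)
 \geqslant P(x)-\varepsilon\log(v(x)/c).
\]
Hence $P(y_\varepsilon)\to1$ as $\varepsilon\to0$. If
$Dv(y_\varepsilon)\ne0$, then
$0\geqslant\LL F_\varepsilon\geqslant-\varepsilon\LL(\log v)$ at
$y_\varepsilon$, and \eqref{barriers} gives
\[
 |Dv(y_\varepsilon)|^s\leqslant\frac{\tau Nc}{(m-1)b}.
\]
This bound also holds if $Dv(y_\varepsilon)=0$. Since
$v=(|Dv|^s/\gamma+c)/P$, the values $v(y_\varepsilon)$ stay bounded as
$\varepsilon\to0$. By the previous step, so do the points
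$y_\varepsilon$. At a limit point $y_0$ we have $P(y_0)=1$.

\medskip
\noindent\textit{The explicit formula.}
Take $R>|y_0|$ so large that $v>c$ on $\partial B_R$. By Proposition
\ref{weakMP}, $P=1$ at some point of this sphere. Corollary
\ref{rigidity} then gives $v=c+|x-x_0|^\gamma/\gamma$ for some $x_0$.
Equivalently,
\[
 V(x)=\frac{c_*}{\Lambda}+\frac{\Lambda^{1/\tau}}{\gamma}|x-x_0|^\gamma.
\]
Since $C_{n,m,q}^s=N\kappa^\tau$, we have
$c_*=\gamma^\tau C_{n,m,q}^{-s}$. With
$\lambda=\Lambda/(c_*C_{n,m,q})$, the last formula becomes
\[
 V(x)=\frac{1+(\lambda|x-x_0|)^\gamma}{C_{n,m,q}\lambda}.
\]
As $u=V^{-b}$, this is \eqref{family}.
\end{proof}

\begin{remark}
Take $v=u^{-1/b}$ and $x=0$ in \eqref{harnackeq}, and use
$P\geqslant c_*/v$. For positive $C^1$ solutions of the equation in
\eqref{equation} near $\oB_R$ with $0\in\calS(u)$, this gives
\[
 u(0)\Bigl(\min_{\oB_R}u\Bigr)^\tau\leqslant C(n,m,q)R^{-\kappa\tau}.
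\]
The Harnack estimate of \cite[Section 4.2]{WYZ} follows.
\end{remark}

\begin{remark}
The argument applies unchanged to $q=0$, with the convention
$|Du|^0=1$. Positive constants are then not solutions. It therefore also
gives Zhang's classification of the positive, locally bounded solutions
of \eqref{pure}, and for $m=2$ the theorem of Caffarelli, Gidas and
Spruck.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BGHV}
M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron,
\emph{Estimates of solutions of elliptic equations with a source
reaction term involving the product of the function and its gradient},
Duke Math. J. \textbf{168} (2019), 1487--1537.

\bibitem{Caffarelli}
L. A. Caffarelli, \emph{The obstacle problem revisited},
J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CGaS}
L. A. Caffarelli, N. Garofalo and F. Seg\`ala,
\emph{A gradient bound for entire solutions of quasi-linear equations
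and its consequences}, Comm. Pure Appl. Math. \textbf{47} (1994),
1457--1473.

\bibitem{CGS}
L. A. Caffarelli, B. Gidas and J. Spruck,
\emph{Asymptotic symmetry and local behavior of semilinear elliptic
equations with critical Sobolev growth},
Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CMR}
G. Catino, D. D. Monticelli and A. Roncoroni,
\emph{On the critical $p$-Laplace equation},
Adv. Math. \textbf{433} (2023), Paper No.~109331.

\bibitem{CL}
W. Chen and C. Li,
\emph{Classification of solutions of some nonlinear elliptic equations},
Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem{DMMS}
L. Damascelli, S. Merch\'an, L. Montoro and B. Sciunzi,
\emph{Radial symmetry and applications for a problem involving the
$-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$},
Adv. Math. \textbf{265} (2014), 313--335.

\bibitem{DiB}
E. DiBenedetto,
\emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate
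elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DSWZ}
J. Dou, B. Shi, T. Wu and H. Zhu,
\emph{Classification of positive solutions to a class of Laplace
equations with a gradient term}, arXiv:2511.20205 (2025).

\bibitem{GNN}
B. Gidas, W.-M. Ni and L. Nirenberg,
\emph{Symmetry of positive solutions of nonlinear elliptic equations in
$\R^n$}, Mathematical Analysis and Applications, Part A, Academic Press,
New York, 1981, 369--402.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Springer, Berlin, 2001.

\bibitem{HSW}
J. He, L. Sun and Y. Wang,
\emph{Rigidity for the critical $p$-Laplace equation on Riemannian
manifolds}, arXiv:2612.13249 (2026).

\bibitem{HKM}
J. Heinonen, T. Kilpel\"ainen and O. Martio,
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
Dover, Mineola, NY, 2006.

\bibitem{Le}
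P. Le,
\emph{Critical anisotropic $p$-Laplace equations without finite energy:
classification and a Schoen-type Harnack inequality},
arXiv:2610.00337 (2026).

\bibitem{Modica}
L. Modica,
\emph{A gradient bound and a Liouville theorem for nonlinear Poisson
equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{Obata}
M. Obata,
\emph{The conjectures on conformal transformations of Riemannian
manifolds}, J. Differential Geom. \textbf{6} (1971/72), 247--258.

\bibitem{Ou}
Q. Ou,
\emph{On the classification of entire solutions to the critical
$p$-Laplace equation}, Math. Ann. \textbf{392} (2025), 1711--1729.

\bibitem{PQS}
P. Pol\'a\v cik, P. Quittner and P. Souplet,
\emph{Singularity and decay estimates in superlinear problems via
Liouville-type theorems, I: Elliptic equations and systems},
Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{Sciunzi}
B. Sciunzi,
\emph{Classification of positive $D^{1,p}(\R^N)$-solutions to the
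critical $p$-Laplace equation in $\R^N$},
Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{Tolksdorf}
P. Tolksdorf,
\emph{Regularity for a more general class of quasilinear elliptic
equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Trudinger}
N. S. Trudinger,
\emph{On Harnack type inequalities and their application to quasilinear
elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967),
721--747.

\bibitem{V16}
J. V\'etois,
\emph{A priori estimates and application to the symmetry of solutions
for critical $p$-Laplace equations},
J. Differential Equations \textbf{260} (2016), 149--161.

\bibitem{V24}
J. V\'etois,
\emph{A note on the classification of positive solutions to the critical
$p$-Laplace equation in $\R^n$},
Adv. Nonlinear Stud. \textbf{24} (2024), 543--552.

\bibitem{WYZ1}
T. Wu, J. Yan and H. Zhu,
\emph{The $m$-Laplace equation with a gradient term I: Liouville theorem
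in the second subcritical case}, arXiv:2609.30006 (2026).

\bibitem{WYZ}
T. Wu, J. Yan and H. Zhu,
\emph{The $m$-Laplace equation with a gradient term II: classification
in the second critical case}, arXiv:2609.33583 (2026).

\bibitem{Zhang}
Y. R.-Y. Zhang,
\emph{Critical $p$-Laplace equations with monotone coefficients:
Liouville classification and a Schoen-type Harnack inequality},
arXiv:2608.09113 (2026).

\end{thebibliography}

\end{document}
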